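\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[The size of realizations on the polydisk]{The size of transfer
  function realizations of rational inner functions on the polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Knese proved that a rational inner function of multidegree
$(d_1,\dots,d_n)$ in the Schur-Agler class has a unitary realization
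of size less than $nM$, where $M=\prod_j(d_j+1)$. He also showed that
size $\sum_j d_j$, which is enough in two variables, need not be
enough in three. We lower the upper bound to $\sqrt{n}\,M$. When all
degrees are at least $2$ and one is at least $6$, we construct
functions whose realizations all have size at least
$2^{1-n}M/(1+\min_j d_j)$. For fixed $n$, the worst case among such
multidegrees therefore has order exactly $M$ as long as the smallest
degree is bounded. On the tridisk the same conclusion holds when the
smallest degree is one.
\end{abstract}

\maketitle

\section{Prologue}

Write $\D$ for the open unit disk and $\T$ for its boundary. A
quotient $f=q/p$ of polynomials, with $p$ zero-free on $\D^n$, is a
rational inner function if $|f|=1$ almost everywhere on $\T^n$. By a
\emph{realization} of $f$ we mean a finite dimensional Hilbert space
$\mcH=\mcH_1\oplus\dots\oplus\mcH_n$ and a unitary
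\[
U=\begin{bmatrix} A&B\\ C&D\end{bmatrix} \quad\text{on } \C\oplus\mcH
\]
such that
\[
f(z)=A+BE(z)(I-DE(z))^{-1}C,\qquad
E(z)=z_1I_{\mcH_1}\oplus\dots\oplus z_nI_{\mcH_n}.
\]
Its \emph{size} is $\dim\mcH$. Cramer's rule shows that $\dim\mcH_j$
is at least the degree of $f$ in $z_j$.

In one and two variables these inequalities can all be made
equalities. In three variables they cannot: \cite{gK11a} showed that
\begin{equation}\label{kneseex}
\frac{3z_1z_2z_3-z_1z_2-z_1z_3-z_2z_3}{3-z_1-z_2-z_3}
\end{equation}
has realizations, but none of size less than $6$. One might still hope
that only a constant factor is lost in passing from two variables to
three. Here is an example to the contrary.

For an integer $K\geq 1$ let $Z_K$ be the set of the $K$ solutions of
$a^K=e^{i}$. (These are rotated roots of unity. The rotation only
serves to avoid some coincidences.) For $a\in Z_K$ put
\begin{equation}\label{fejer}
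\chi_a(t)=\frac1K\sum_{\gamma=0}^{K-1}(\bar a t)^{\gamma},\qquad
w_a(t)=\chi_a(t)\,\overline{\chi_a(1/\bar t)}.
\end{equation}
The $\chi_a$ are the Lagrange polynomials of $Z_K$. On $\T$ the
$w_a=|\chi_a|^2$ are Fej\'er kernels, and they add up to $1$.
Throughout the paper
\[
\varphi(t)=\frac{1+t}{1-t}.
\]
Now take $K\geq2$, let $c=\varphi((z_1z_3)^{K-1})$, and set
\[
h=c+\frac{(1-c^2)\sum_{a\in Z_K}w_a(z_1)w_a(z_3)}
{c+\varphi(z_1^{2K})+\varphi(z_2)},\qquad f=\frac{h-1}{h+1}.
\]
We will see that $f$ is a rational inner function which has a
realization. Its three degrees add up to less than $6K$, yet each of
its realizations has size at least $K^2$. In $n$ variables, with all
degrees at most $d$, a related construction forces sizes of order
$d^{n-1}$.

\section{Introduction}

\begin{definition}
A holomorphic function $f:\D^n\to\D$ belongs to the \emph{Schur-Agler
class}, or \emph{Agler class}, if $\|f(T)\|\leq1$ whenever
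$T=(T_1,\dots,T_n)$ is a tuple of commuting strict contractions.
\end{definition}

See \cite{AM02} for background. Let $d=(d_1,\dots,d_n)$ be a tuple of
positive integers. We say a rational inner function has
\emph{multidegree at most $d$} if it can be written as $q/p$, with $p$
zero-free on $\D^n$, and with $p,q$ of degree at most $d_j$ in $z_j$
for every $j$. We abbreviate
\[
M=M(d)=\prod_{j=1}^n(d_j+1).
\]

Our starting point is the following result. It is contained in
Theorems 2.9 and 2.10 of \cite{gK11a} and their proofs, which build on
\cite{CW99}.

\begin{theorem}[\cite{gK11a}]\label{knese}
Let $f=q/p$ be an Agler class rational inner function, with $p,q$ as
above. Consider the equation
\begin{equation}\label{sos}
p(z)\overline{p(z')}-q(z)\overline{q(z')}
=\sum_{j=1}^n(1-z_j\overline{z_j'})\ip{F_j(z)}{F_j(z')}
\end{equation}
for holomorphic functions $F_j:\D^n\to\C^{N_j}$.
\begin{enumerate}
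\item It has a solution for some $N_1,\dots,N_n$.
\item In every solution $F_j$ is a polynomial, of degree at most
  $d_j-1$ in $z_j$ and at most $d_k$ in $z_k$ for $k\neq j$.
\item Every solution yields a realization with $\dim\mcH_j=N_j$.
\end{enumerate}
Consequently $f$ has a realization of size at most
$\sum_j d_j\prod_{k\neq j}(d_k+1)$.
\end{theorem}

The converse of (3) is standard. Given a realization, the function
$G=(I-DE)^{-1}C$ satisfies $U(1\oplus EG)=f\oplus G$, so the
components of $pG$ solve \eqref{sos} with $N_j=\dim\mcH_j$. Thus
$\dim \mcH_j$ is also the number of squares in the $j$-th term of a
sums of squares decomposition.

\begin{definition}
$N(d)$ is the least integer such that every Agler class rational inner
function of multidegree at most $d$ has a realization of size at most
$N(d)$.
\end{definition}

The bound on $N(d)$ in Theorem \ref{knese} lies between $nM/2$ and
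$nM$. In two variables it is far from the truth, since
$N(d_1,d_2)=d_1+d_2$ by \cite{aK89}. So we ask:
\begin{quote}
In three or more variables, does $N(d)$ grow like the sum of the
degrees, or like their product?
\end{quote}

Earlier work concerns special multidegrees or special functions. For
$p$ of degree $(d_1,1,1)$ with no zeros on $\overline{\D}^3$,
\cite{BK13} obtained realizations with dimensions $(2d_1,2,2)$,
improving on \cite{gK11b}. They also showed that the minimal size for
\eqref{kneseex} is exactly $6$. Recently \cite{KS26} gave explicit
realizations of size $n(n-1)$ for \eqref{kneseex} and its analogues in
$n=4,5$ variables. As for general lower bounds, one can compare numbers
of parameters, as is done for determinantal representations in
\cite{GKW13}. This cannot lead beyond the order $\sqrt M$, because a
realization of size $N$ involves $(N+1)^2$ real parameters and the
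functions in question involve at most $2M$.

We first improve the upper bound.

\begin{theorem}\label{upper}
Every Agler class rational inner function of multidegree at most $d$
has a realization with
\[
\sum_{j=1}^n(\dim\mcH_j)^2\leq M^2-\prod_{j=1}^n(2d_j+1).
\]
In particular $N(d)<\sqrt n\,M$.
\end{theorem}

Our main theorem shows that the product of the degrees is nearly the
right answer.

\begin{theorem}\label{lower}
Let $n\geq3$ and $d_1\geq6$. There is an Agler class rational inner
function of multidegree at most $(d_1,2,d_3,\dots,d_n)$ all of whose
realizations satisfy
\[
\dim\mcH_1\geq 6\Big\lfloor\frac{d_1}{6}\Big\rfloor
\prod_{j=3}^n\Big(\Big\lfloor\frac{d_j}{2}\Big\rfloor+1\Big).
\]
\end{theorem}

On the tridisk, degree one in $z_2$ is enough.

\begin{theorem}\label{tridisk}
Let $d_1\geq d_3\geq1$. There is an Agler class rational inner
function on $\D^3$ of multidegree at most $(d_1,1,d_3)$ all of whose
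realizations satisfy $\dim\mcH_1\geq d_1d_3/16$.
\end{theorem}

\begin{corollary}\label{cor}
\
\begin{enumerate}
\item If $n\geq3$, $\min_jd_j\geq2$ and $\max_jd_j\geq6$, then
\[
\frac{M}{2^{n-1}(1+\min_jd_j)}\leq N(d)<\sqrt n\,M.
\]
\item If $n=3$ and $d_1\geq d_2\geq d_3\geq1$, then
\[
\frac{d_1d_2}{16}\leq N(d)<\sqrt3\,M.
\]
\end{enumerate}
\end{corollary}

For (1), order the variables so that $d_1$ is the largest degree and
$d_2$ the smallest, and use $6\lfloor d_1/6\rfloor\geq(d_1+1)/2$ and
$\lfloor d_j/2\rfloor+1\geq(d_j+1)/2$. For (2), exchange $z_2$ and
$z_3$ in Theorem \ref{tridisk}.

In both cases, for fixed $n$, the corollary determines $N(d)$ up to a
constant factor whenever the smallest degree is bounded, and then the
order of Knese's bound cannot be improved. For instance $N(d,d,1)$ has
order $d^2$, while $N(d,d)=2d$. When all the degrees are large, a gap
remains. For $d\geq6$ we get
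\[
\Big(\frac{d+1}{2}\Big)^{n-1}\leq N(d,\dots,d)<\sqrt n\,(d+1)^n,
\]
and we have not been able to determine the true exponent. We also do
not know the order of $N(d,\dots,d,1)$ when $n\geq4$.

Several of the ideas below come from elsewhere. Theorem \ref{upper} is
an application of the rank reduction argument of \cite{aB95} and
\cite{gP98}. The construction in Claim \ref{patch} is modeled on
quantum phase estimation \cite{CEMM98}. The proof of Theorem
\ref{lower} was suggested by the theorem of \cite{NC97} that a
programmable gate array needs orthogonal programs for distinct gates.
Prescribing real zeros in order to force many squares, as we do in
Section \ref{sec:tri}, is the method of \cite{cS17}. None of these
results is assumed in the proofs.

\section{Proof of Theorem \ref{upper}}

Choose a solution of \eqref{sos} for which $\sum_jN_j$ is as small as
possible. Consider the real linear map
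\[
(Y_1,\dots,Y_n)\mapsto\sum_{j=1}^n(1-|z_j|^2)\ip{Y_jF_j(z)}{F_j(z)},
\]
where $Y_j$ runs over the self-adjoint $N_j\times N_j$ matrices. Its
domain has dimension $\sum_jN_j^2$.

By Theorem \ref{knese}(2), its values are real-valued polynomials of
the form $\sum_{\alpha,\beta\leq d}c_{\alpha\beta}z^\alpha\bar
z^\beta$. Such polynomials form a real space of dimension $M^2$.
Restriction to $\T^n$ maps this space onto the real trigonometric
polynomials of multidegree at most $d$, a space of dimension
$\prod_j(2d_j+1)$. The values of our map vanish on $\T^n$, so its rank
is at most $M^2-\prod_j(2d_j+1)$.

It remains to see that the map is injective. If not, a nonzero element
of its kernel can be multiplied by a real number so that every $I+Y_j$
is positive semi-definite and at least one is singular. By
polarization, the functions $(I+Y_j)^{1/2}F_j$ again solve
\eqref{sos}. One of them takes its values in a proper subspace of
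$\C^{N_j}$, which contradicts minimality.

The inequality of the theorem now follows from Theorem
\ref{knese}(3), and the bound on $N(d)$ from the Cauchy-Schwarz
inequality. \qed

\section{Two families of examples}\label{sec:fam}

Fix positive integers $K_1,\dots,K_n$, not all equal to $1$. Put
\[
\delta_j=K_j-1,\qquad \lambda=z^\delta,\qquad c=\varphi(\lambda),\qquad
\Lambda=Z_{K_1}\times\dots\times Z_{K_n}.
\]
For $a\in\Lambda$ let $\chi_a(z)=\prod_j\chi_{a_j}(z_j)$ and
$w_a(z)=\prod_jw_{a_j}(z_j)$, with factors as in \eqref{fejer}. Then
$\sum_aw_a=1$, and $w_a$ equals $1$ at $a$ and $0$ at the other points
of $\Lambda$. Each $\lambda w_a$ is a polynomial of multidegree at most
$2\delta$.

The first claim lets us attach a different function to each point of
$\Lambda$ without leaving the Agler class.

\begin{claim}\label{patch}
For $a\in\Lambda$ let $\Theta_a$ be a holomorphic $r\times r$ matrix
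function on $\D^n$, with $\|\Theta_a(T)\|\leq1$ for all commuting
strict contractions $T$. Let $u\in\C^r$ be a unit vector. Then
\begin{equation}\label{hdef}
h=\sum_{a\in\Lambda}w_a\ip{\varphi(\lambda\Theta_a)u}{u}
\end{equation}
extends holomorphically to $\D^n$, and $\Re h(T)\geq0$ for all such
$T$.
\end{claim}

\begin{proof}
Let $m=|\Lambda|$, and index the coordinates of $\C^m$ by the
multi-indices $0\leq\gamma\leq\delta$. The vectors
$e_a=m^{-1/2}(a^\gamma)_\gamma$, $a\in\Lambda$, are an orthonormal
basis. Let $e=m^{-1/2}(1,\dots,1)$, and let $\Delta(z)$ and
$\Delta'(z)$ be the diagonal matrices with entries $z^\gamma$ and
$z^{\delta-\gamma}$. Then $\Delta\Delta'=\lambda I$ and
\[
\ip{\Delta(z)e}{e_a}=\chi_a(z),\qquad
\ip{\Delta'(z)e_a}{e}=\lambda\,\overline{\chi_a(1/\bar z)}.
\]
On $\C^m\otimes\C^r$ define
\[
\Psi=\sum_{a}\Delta'e_ae_a^*\Delta\otimes\Theta_a
=(\Delta'\otimes I)\Big(\sum_ae_ae_a^*\otimes\Theta_a\Big)(\Delta\otimes I).
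\]
For $k\geq1$ we have
$\Psi^k=\lambda^{k-1}\sum_a\Delta'e_ae_a^*\Delta\otimes\Theta_a^k$.
Hence $\|\Psi(T)^k\|\leq\|T^\delta\|^{k-1}$, so $\Psi(T)$ is a
contraction of spectral radius less than one. It follows that
$\varphi(\Psi)=I+2\sum_{k\geq1}\Psi^k$ is holomorphic on $\D^n$ and
that $\Re\varphi(\Psi(T))\geq0$. Finally,
\[
\ip{\varphi(\Psi)(e\otimes u)}{e\otimes u}
=1+2\sum_{k\geq1}\sum_aw_a\lambda^k\ip{\Theta_a^ku}{u}=h. \qedhere
\]
\end{proof}

From now on $K_2=1$, and $s$ is a positive integer. We identify the
signs $\pm$ with the numbers $\pm1$ and write
\[
\eta=\varphi(z_2),\qquad g_\pm=c+\varphi(\pm z_1^s).
\]
We will use the elementary identities
\begin{equation}\label{elem}
\begin{gathered}
\varphi(\lambda\varphi^{-1}(t))=c+\frac{1-c^2}{c+t},\\
1-c^2=\frac{-4\lambda}{(1-\lambda)^2},\qquad
g_--g_+=\frac{-4z_1^s}{1-z_1^{2s}}.
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Family I.} Take $K_1=1$, so that $\Lambda$ may be
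identified with $Z_{K_3}\times\dots\times Z_{K_n}$. For each
$a\in\Lambda$ let $S_a(x)$ be a Laurent polynomial, with exponents
between $-s$ and $s$, such that $0\leq S_a\leq1$ on $\T$. By the
Fej\'er-Riesz theorem there is a polynomial $v_a$ of degree at most
$2s$ with $|v_a|^2=1-(2S_a-1)^2$ on $\T$. Let
$\tilde v_a(x)=x^{2s}\overline{v_a(1/\bar x)}$ and
\[
\Phi_a(x)=\begin{bmatrix}x^s(2S_a(x)-1)&\tilde v_a(x)\\
v_a(x)&-x^s(2S_a(x)-1)\end{bmatrix}.
\]
This is a matrix polynomial, and $x^{-s}\Phi_a(x)$ is a self-adjoint
unitary for $x\in\T$. In particular $\Phi_a(x)^2=x^{2s}I$. Von
Neumann's inequality for matrix polynomials shows that $\Phi_a(T_1)$ is
a contraction, and its spectral radius is less than one. So
$\varphi(\Phi_a(T_1))$ and $\varphi(T_2)$ have nonnegative real parts,
and Claim \ref{patch} applies to
\[
\Theta_a=\varphi^{-1}\big(\varphi(\Phi_a(z_1))+\eta I\big),\qquad u=(1,0).
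\]
For $x\neq0$ the spectral projections of $\Phi_a(x)$ for the
eigenvalues $\pm x^s$ are $\frac12(I\pm x^{-s}\Phi_a(x))$. Their upper
left entries are $S_a(x)$ and $1-S_a(x)$. Therefore \eqref{hdef}
becomes
\begin{equation}\label{h}
h=c+(1-c^2)\sum_{\eps\in\mcE}\frac{S_\eps}{\eta+g_\eps},
\end{equation}
where $\mcE=\{+,-\}$, $S_+=\sum_aw_aS_a(z_1)$ and $S_-=1-S_+$.

\medskip
\noindent\textbf{Family II.} Take $n=3$, $K_1=K_3=K\geq2$ and $r=1$.
Let $\Theta_a=\varphi^{-1}(\varphi(z_1^s)+\eta)$ if $a_1=a_3$, and
$\Theta_a=1$ otherwise. Again \eqref{hdef} takes the form \eqref{h},
this time with
\[
\mcE=\{+\},\qquad S_+=\sum_{a\in Z_K}w_a(z_1)w_a(z_3).
\]

\medskip
For both families define
\[
\Pi=(1-\lambda)^2\prod_{\eps\in\mcE}(1-\eps z_1^s),\qquad
P=\Pi\prod_{\eps\in\mcE}(1-z_2)(\eta+g_\eps),\qquad Q=Ph.
\]

\begin{claim}\label{degree}
The function $f=(h-1)/(h+1)$ is an Agler class rational inner
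function. We have $f=q/p$, where $q=Q-P$ and $p=Q+P$ are polynomials
and $p$ is zero-free on $\D^n$. Their multidegree is at most
\[
(2s,\,2,\,2\delta_3,\dots,2\delta_n)\ \text{ in Family I},\qquad
(s+2K-2,\,1,\,2K-2)\ \text{ in Family II}.
\]
\end{claim}

\begin{proof}
Let
\[
L_\eps=(1-\lambda)(1-z_2)(1-\eps z_1^s)(\eta+g_\eps),\qquad
H_\eps=\frac{1+c(\eta+\varphi(\eps z_1^s))}{\eta+g_\eps}
=c+\frac{1-c^2}{\eta+g_\eps}.
\]
Both $L_\eps$ and $L_\eps H_\eps$ are polynomials of degree at most one
in each of $\lambda$, $z_2$, $z_1^s$. By \eqref{elem}, in Family I
\[
P=L_+L_-,\qquad Q=L_+L_-H_-+16(1-z_2)^2\lambda z_1^sS_+,
\]
and in Family II
\[
P=(1-\lambda)L_+,\qquad Q=(1+\lambda)L_+-4(1-z_2)(1-z_1^s)\lambda S_+.
\]
These are polynomials of the stated multidegrees. On $\D^n$ we have
$\Re(\eta+g_\eps)>0$ and $\Re h\geq0$, so $p=P(h+1)$ has no zeros
there. Since $h$ is not constant, Claim \ref{patch} shows that $f$ is
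in the Agler class. Almost everywhere on $\T^n$ the functions
$c,\eta,g_\eps$ are purely imaginary and $S_\eps$ is real. Thus $h$ is
purely imaginary and $|f|=1$.
\end{proof}

Now fix an \emph{arbitrary} realization of $f$, and let $F_j$ be the
corresponding solution of \eqref{sos}, with values in $\mcH_j$. Put
\[
G_2=\frac{(1-z_2)F_2}{2P},\qquad G_j=\frac{F_j}{\sqrt2\,P}\quad(j\neq2).
\]
Then \eqref{sos} turns into the identity of rational functions
\begin{equation}\label{herglotz}
h(z)+\overline{h(z')}=(\eta+\overline{\eta'})\ip{G_2(z)}{G_2(z')}
+\sum_{j\neq2}(1-z_j\overline{z_j'})\ip{G_j(z)}{G_j(z')}.
\end{equation}

We regard these as functions of $\eta$ and
$\zeta=(z_1,z_3,\dots,z_n)$. Call $\zeta$ \emph{regular} if none of
its coordinates is zero and $\Pi(\zeta)\neq0$. At a regular point the
numbers $g_\eps$, $\eps\in\mcE$, are finite and distinct.

If a polynomial $F$ has degree at most $k$ in $z_2$, then
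$F/(1-z_2)^k$ is a polynomial in $\eta$ of degree at most $k$. By
Theorem \ref{knese}(2), $F_2$ has degree less than $|\mcE|$ in $z_2$,
and the other $F_j$ have degree at most $|\mcE|$ in $z_2$. So we have
partial fraction expansions
\[
G_2=\sum_{\eps\in\mcE}\frac{X_\eps(\zeta)}{\eta+g_\eps},\qquad
G_j=R_{j,0}(\zeta)+\sum_{\eps\in\mcE}\frac{R_{j,\eps}(\zeta)}{\eta+g_\eps}
\quad(j\neq2).
\]
Their coefficients are rational in $\zeta$ and have no poles at regular
points.

\begin{claim}\label{residues}
For regular $\zeta,\zeta'$ and $\nu,\eps\in\mcE$,
\begin{equation}\label{key}
\big(g_\nu(\zeta)+\overline{g_\eps(\zeta')}\big)\ip{X_\nu(\zeta)}{X_\eps(\zeta')}
=\sum_{j\neq2}(1-z_j\overline{z_j'})\ip{R_{j,\nu}(\zeta)}{R_{j,\eps}(\zeta')}.
\end{equation}
At regular points of $\T^{n-1}$ we have $X_\nu\perp X_\eps$ for
$\nu\neq\eps$, and
\begin{align}
|X_\eps|^2&=\frac{4S_\eps}{|1-\lambda|^2},\label{normX}\\
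|R_{j,\eps}|^2&=\frac{2\delta_j}{|1-\lambda|^2}\,|X_\eps|^2
\qquad(j\geq3),\label{normRj}\\
|R_{1,\eps}|^2&=\Big(\frac{2\delta_1}{|1-\lambda|^2}
+\frac{2s}{|1-\eps z_1^s|^2}\Big)|X_\eps|^2.\label{normR1}
\end{align}
\end{claim}

\begin{proof}
In \eqref{herglotz} take the residue at $\eta=-g_\nu(\zeta)$ and then
the residue at $\overline{\eta'}=-\overline{g_\eps(\zeta')}$. The left
side contributes nothing, and we obtain \eqref{key}.

If $\zeta'=\zeta\in\T^{n-1}$, the terms with $j\neq2$ in
\eqref{herglotz} vanish, and $c$ and $g_\eps$ are purely imaginary.
After division by $\eta+\overline{\eta'}$, the identity reads
\[
\sum_{\eps}\frac{(1-c^2)S_\eps}{(\eta+g_\eps)(\overline{\eta'}+\overline{g_\eps})}
=\sum_{\nu,\eps}\frac{\ip{X_\nu}{X_\eps}}{(\eta+g_\nu)(\overline{\eta'}+\overline{g_\eps})}.
\]
Since $1-c^2=4/|1-\lambda|^2$ on the torus, comparing coefficients
gives the orthogonality and \eqref{normX}.

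For the last two formulas, multiply the coordinate $z_j$ of a regular
point of $\T^{n-1}$ by $t<1$. Use the resulting point for both $\zeta$
and $\zeta'$ in \eqref{key}, with $\nu=\eps$. This gives
$2(\Re g_\eps)|X_\eps|^2=(1-t^2)|R_{j,\eps}|^2$. Now divide by $1-t^2$
and let $t\to1$, using $\Re\varphi(v)=(1-|v|^2)/|1-v|^2$.
\end{proof}

The lower bounds come from the poles of the functions $g_\eps$. Let
\[
\Omega=\{\omega\in\T:\omega^s\in\mcE\},\qquad
\Lambda'=Z_{K_3}\times\dots\times Z_{K_n}.
\]
For $\omega\in\Omega$ and $a\in\Lambda'$, the number
$\lambda(\omega,a)$ is a root of unity times $e^{i\rho}$, where
$\rho=\sum_{j\geq3}\delta_j/K_j$ is a positive rational. Hence
$\lambda(\omega,a)\neq1$, and $(x,a)$ is regular for all
$x\in\T\setminus\{\omega\}$ close to $\omega$. By \eqref{normX}, the
rational function $x\mapsto X_\eps(x,a)$ is bounded near $\omega$ on
$\T$, so it has no pole at $\omega$. We denote its value there by
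$X_\eps(\omega,a)$.

\begin{claim}\label{poles}
In both families
\begin{equation}\label{count}
\dim\mcH_1\geq\sum_{\omega\in\Omega}
\dim\operatorname{span}\{X_{\omega^s}(\omega,a):a\in\Lambda'\}.
\end{equation}
In Family I we also have
\begin{equation}\label{cross}
X_+(\omega,a)\perp X_-(\omega,b)\qquad
\text{for all }\omega\in\Omega\text{ and }a,b\in\Lambda'.
\end{equation}
\end{claim}

\begin{proof}
All limits in this proof are taken along $\T$. Let $\omega\in\Omega$,
$\eps=\omega^s$ and $a\in\Lambda'$. As $x\to\omega$,
\[
(1-x\bar\omega)\,g_\eps(x,a)\to 2/s.
\]
By \eqref{normRj} and \eqref{normR1}, all the $R_{j,\nu}(x,a)$ remain
bounded, except possibly $R_{1,\eps}(x,a)$. The quotient
$R_{1,\eps}(x,a)/g_\eps(x,a)$ does remain bounded. Being rational in
$x$, it has a limit $V(\omega,a)\in\mcH_1$.

In \eqref{key} put $\zeta'=(x',b)$ with $b\in\Lambda'$, divide by
$\overline{g_\eps(\zeta')}$, and let $x'\to\omega$. The terms with
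$j\geq3$ tend to zero. So for every regular point $(x,a)$ and every
$\nu\in\mcE$,
\begin{equation}\label{onesided}
\ip{X_\nu(x,a)}{X_\eps(\omega,b)}
=(1-x\bar\omega)\ip{R_{1,\nu}(x,a)}{V(\omega,b)}.
\end{equation}

We take three limits in \eqref{onesided}. First, in Family I, let
$\nu=-\eps$ and $x\to\omega$. This gives
$X_{-\eps}(\omega,a)\perp X_\eps(\omega,b)$ for all $a,b$, which is
\eqref{cross}. Second, let $\nu=\eps$ and $x\to\omega$. This gives
\[
\ip{X_\eps(\omega,a)}{X_\eps(\omega,b)}=\frac2s\ip{V(\omega,a)}{V(\omega,b)}.
\]
Third, let $\omega'\in\Omega\setminus\{\omega\}$ and
$\nu=(\omega')^s$, divide by $g_\nu(x,a)$, and let $x\to\omega'$. This
gives
\[
0=(1-\omega'\bar\omega)\ip{V(\omega',a)}{V(\omega,b)}.
\]
So the subspaces $\operatorname{span}\{V(\omega,a):a\in\Lambda'\}$ of
$\mcH_1$ are mutually orthogonal, and their dimensions are the terms of
the sum in \eqref{count}.
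\end{proof}

\section{Proof of Theorem \ref{lower}}

Let $k=\lfloor d_1/6\rfloor$, $s=3k$, and $K_j=\lfloor d_j/2\rfloor+1$
for $j\geq3$. If all these $K_j$ equal $1$, then $z_1^{d_1}$ proves the
theorem. Otherwise we use Family I, with the following choice of $S_a$.

For $1/2<t<2/3$ consider the cubic
\[
\sigma_t(\tau)=\frac{(\tau-t)^2(4t-\tau)}{4t^3}
=1-\frac{\tau(\tau-3t)^2}{4t^3}.
\]
It maps $[0,2]$ into $[0,1]$. On that interval it equals $0$ only at
$\tau=t$, and it equals $1$ only at $\tau=0$ and $\tau=3t$. Choose
distinct numbers $t_a\in(1/2,2/3)$ for $a\in\Lambda'$, and let
\[
S_a(e^{i\theta})=\sigma_{t_a}(1-\cos k\theta).
\]
By Claim \ref{degree}, the resulting function $f$ has multidegree at
most $(d_1,2,d_3,\dots,d_n)$. Note that $S_+(x,a)=S_a(x)$. We keep the
notation of Section \ref{sec:fam} for an arbitrary realization of $f$.

\begin{claim}\label{constant}
For $a\in\Lambda'$, the vector $X(a)=X_+(x,a)+X_-(x,a)$ does not depend
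on $x$. Moreover $X_+(x,a)$ is a Laurent polynomial in $x$ with
exponents between $-s$ and $s$.
\end{claim}

\begin{proof}
With $(z_3,\dots,z_n)=a$ fixed and $z_1=x$, the quantities
$\lambda\neq1$ and $c$ are constants, and
$\Pi=(1-\lambda)^2(1-x^{2s})$. By Theorem \ref{knese}(2),
\[
G_2=\frac{A_1(x)\eta+A_0(x)}{\Pi\,(\eta+g_+)(\eta+g_-)},
\]
where $A_0,A_1$ are vector polynomials of degree at most $2s$. Hence
\[
X_++X_-=\frac{A_1}{\Pi},\qquad
X_+=\frac{A_0-g_+A_1}{\Pi\,(g_--g_+)}
=\frac{g_+A_1-A_0}{4(1-\lambda)^2x^s}.
\]
By \eqref{normX}, $A_1/\Pi$ is bounded on $\T\setminus\Omega$. So $A_1$
vanishes at all $2s$ roots of $1-x^{2s}$, and is a constant vector
times $1-x^{2s}$. This proves the first assertion. It also shows that
$g_+A_1$ is a polynomial of degree at most $2s$, which proves the
second.
\end{proof}

\begin{claim}\label{orth}
If $a\neq b$, then $X_\eps(\omega,a)\perp X_\eps(\omega,b)$ for every
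$\omega\in\Omega$ and both signs $\eps$.
\end{claim}

\begin{proof}
Write $t=t_a$, $t'=t_b$, $\kappa=\ip{X(a)}{X(b)}$, and
\[
Y_a(\theta)=\ip{X_+(e^{i\theta},a)}{X(b)},\qquad
Y_b(\theta)=\ip{X(a)}{X_+(e^{i\theta},b)}.
\]
By Claim \ref{constant} these are trigonometric polynomials of degree
at most $s$. By \eqref{cross}, when $e^{i\theta}=\omega\in\Omega$,
\begin{equation}\label{atpoles}
Y_a(\theta)=Y_b(\theta)=\ip{X_+(\omega,a)}{X_+(\omega,b)}
=\kappa-\ip{X_-(\omega,a)}{X_-(\omega,b)}.
\end{equation}
So it is enough to prove that $\kappa=0$ and $Y_a\equiv0$. Since
$\Omega$ consists of the $2s$ zeros of $\sin s\theta$, \eqref{atpoles}
gives a constant $\gamma$ with
\begin{equation}\label{diff}
Y_a-Y_b=\gamma\sin s\theta.
\end{equation}

By continuity, \eqref{normX} holds at $(x,a)$ for all $x\in\T$. Thus
$X_+(x,a)=0$ where $S_a=0$, and $X_+(x,a)=X(a)$ where $S_a=1$. In other
words,
\begin{equation}\label{contact}
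Y_a(\theta)=\begin{cases}0&\text{if }1-\cos k\theta=t,\\
\kappa&\text{if }1-\cos k\theta\in\{0,3t\}.\end{cases}
\end{equation}
The same holds for $Y_b$, with $t'$ in place of $t$.

Average $Y_a$ over the $k$ solutions $\theta$ of $k\theta\equiv\psi$
modulo $2\pi$. The result is a trigonometric polynomial in $\psi$ of
degree at most $3$. It can be written uniquely as
\[
\alpha_a(\tau)+\beta_a(\tau)\sin\psi,\qquad\tau=1-\cos\psi,
\]
with polynomials $\alpha_a,\beta_a$ of degree at most $3$ and $2$,
respectively. Define $\alpha_b,\beta_b$ from $Y_b$ in the same way. The
average of $\sin s\theta$ is $\sin3\psi=(2\tau-1)(2\tau-3)\sin\psi$, so
\eqref{diff} gives
\[
\alpha_a=\alpha_b=:\alpha,\qquad
\beta_a-\beta_b=\gamma(2\tau-1)(2\tau-3).
\]
The numbers $t,t',3t,3t'$ are distinct and lie in $(0,2)$. Applying
\eqref{contact} at both $\psi$ and $-\psi$, we find
\begin{gather*}
\alpha(t)=\alpha(t')=0,\qquad\alpha(0)=\alpha(3t)=\alpha(3t')=\kappa,\\
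\beta_a(t)=\beta_a(3t)=0,\qquad\beta_b(t')=\beta_b(3t')=0.
\end{gather*}

Thus $\alpha(\tau)=\kappa+\mu\tau(\tau-3t)(\tau-3t')$ for some constant
$\mu$, and
\[
0=\alpha(t)-\alpha(t')=2\mu\big(t^2(3t'-t)-t'^2(3t-t')\big)=2\mu(t'-t)^3.
\]
So $\mu=0$, and then $\kappa=\alpha(t)=0$.

Next, $\beta_a$, $\beta_b$ and $(2\tau-1)(2\tau-3)$ are multiples of
\[
(\tau-y)(\tau-3y)=\tau^2-4y\tau+3y^2
\]
for $y=t$, $y=t'$ and $y=1/2$, respectively. These three values of $y$
are distinct, so the three quadratics are linearly independent, by a
Vandermonde determinant. Therefore $\gamma=0$.

Now $Y_a=Y_b$ and $\kappa=0$. By \eqref{contact}, $Y_a$ vanishes
wherever $1-\cos k\theta\in\{t,t',3t,3t'\}$. These are $8k$ points
modulo $2\pi$, while $Y_a$ has degree at most $3k$. Hence
$Y_a\equiv0$.
\end{proof}

Finally we check that the vectors in \eqref{count} are not zero. Let
$\omega=e^{i\theta}\in\Omega$. If $\omega^s=1$, then
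$1-\cos k\theta\in\{0,3/2\}$, so $S_a(\omega)\neq0$. If $\omega^s=-1$,
then $1-\cos k\theta\in\{1/2,2\}$, so $S_a(\omega)\neq1$. In either
case $X_{\omega^s}(\omega,a)\neq0$ by \eqref{normX}.

By Claim \ref{orth}, each of the $2s$ terms in \eqref{count} is
therefore equal to $|\Lambda'|$, and
\[
\dim\mcH_1\geq 6k\prod_{j=3}^nK_j.
\]
This is the assertion of Theorem \ref{lower}. \qed

\section{Theorem \ref{tridisk}: degree one in the second variable}
\label{sec:tri}

We use Family II, again with an arbitrary realization.

\begin{claim}\label{rank}
In Family II, $\dim\mcH_1\geq sK/2$.
\end{claim}

\begin{proof}
Here $F_2$ does not depend on $z_2$, and $X_+=F_2/(2\Pi)$. Put
\[
W=\frac{(1-\lambda)X_+}{2}=\frac{F_2}{4(1-\lambda)(1-z_1^s)}.
\]
By \eqref{normX}, $|W|^2=S_+$ at the regular points of $\T^2$. In
particular $F_2$ vanishes at every zero of $(1-\lambda)(1-z_1^s)$ on
$\T^2$. That polynomial is a product of distinct irreducible factors of
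the forms $1-\beta z_1z_3$ and $1-\beta z_1$ with $|\beta|=1$. Each
factor has infinitely many zeros on $\T^2$, and so divides $F_2$. Hence
$W$ is a polynomial. By Claim \ref{degree} and Theorem \ref{knese}(2),
it has degree at most $K-1$ in each of $z_1$ and $z_3$.

For $a,b\in Z_K$, the value $S_+(a,b)$ is $1$ if $a=b$ and $0$
otherwise. Lagrange interpolation therefore gives unit vectors
$u_a\in\mcH_2$ with
\[
W(z_1,z_3)=\sum_{a\in Z_K}\chi_a(z_1)\chi_a(z_3)\,u_a.
\]

Let $a\neq b$, and expand at $(z_1,z_3)=(ae^{i\theta},be^{i\psi})$ for
small $\theta,\psi$. Since
$\chi_a(be^{i\psi})=-i\psi/(1-\bar ab)+O(\psi^2)$, we have
\begin{align*}
W&=\frac{-i\psi}{1-\bar ab}\,u_a+\frac{-i\theta}{1-a\bar b}\,u_b
+O(\theta^2+\psi^2),\\
S_+&=\frac{\theta^2+\psi^2}{|a-b|^2}+O(|\theta|^3+|\psi|^3).
\end{align*}
Compare the coefficients of $\theta\psi$ in $|W|^2=S_+$. The result is
\[
0=\Re\frac{\ip{u_a}{u_b}}{(1-\bar ab)^2}
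=-\frac{\Re\ip{au_a}{bu_b}}{|a-b|^2}.
\]
So the $K$ vectors $au_a$ are orthonormal for the real inner product
$\Re\ip{\cdot}{\cdot}$. Their complex span has dimension at least
$K/2$.

For $\omega\in\Omega$ and $a\in Z_K$,
\[
X_+(\omega,a)=\frac{2\chi_a(\omega)}{1-\lambda(\omega,a)}\,u_a.
\]
The zeros of $\chi_a$ lie in $Z_K$, which contains no root of unity, so
$\chi_a(\omega)\neq0$. Each of the $s$ terms in \eqref{count} is thus
at least $K/2$.
\end{proof}

The example in the Prologue is the case $s=2K$.

To prove Theorem \ref{tridisk}, let $d_1\geq d_3$. If $d_3\leq3$, the
function $z_1^{d_1}$ will do. Otherwise take
\[
K=\lfloor d_3/4\rfloor+1,\qquad s=d_1-(2K-2).
\]
Then $K\geq2$, $K>d_3/4$ and $2K-2\leq d_3/2$, so $s\geq d_1/2$. By
Claim \ref{degree} the function $f$ has multidegree at most
$(d_1,1,d_3)$. By Claim \ref{rank} each of its realizations has
$\dim\mcH_1\geq d_1d_3/16$. \qed

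\begin{thebibliography}{}

\bibitem[Agler and McCarthy, 2002]{AM02}
Agler, J. and McCarthy, J.~E. (2002).
\newblock {\em Pick interpolation and {H}ilbert function spaces}.
\newblock Graduate Studies in Mathematics 44, American Mathematical
Society.

\bibitem[Barvinok, 1995]{aB95}
Barvinok, A.~I. (1995).
\newblock Problems of distance geometry and convex properties of
quadratic maps.
\newblock {\em Discrete Comput. Geom.}, 13:189--202.

\bibitem[Bickel and Knese, 2013]{BK13}
Bickel, K. and Knese, G. (2013).
\newblock Inner functions on the bidisk and associated {H}ilbert spaces.
\newblock {\em J. Funct. Anal.}, 265:2753--2790.

\bibitem[Cleve et~al., 1998]{CEMM98}
Cleve, R., Ekert, A., Macchiavello, C., and Mosca, M. (1998).
\newblock Quantum algorithms revisited.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 454:339--354.

\bibitem[Cole and Wermer, 1999]{CW99}
Cole, B.~J. and Wermer, J. (1999).
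\newblock And{\^o}'s theorem and sums of squares.
\newblock {\em Indiana Univ. Math. J.}, 48:767--791.

\bibitem[Grinshpan et~al., 2013]{GKW13}
Grinshpan, A., Kaliuzhnyi-Verbovetskyi, D.~S., and Woerdeman, H.~J.
(2013).
\newblock Norm-constrained determinantal representations of
multivariable polynomials.
\newblock {\em Complex Anal. Oper. Theory}, 7:635--654.

\bibitem[Knese, 2011a]{gK11a}
Knese, G. (2011a).
\newblock Rational inner functions in the {S}chur-{A}gler class of the
polydisk.
\newblock {\em Publ. Mat.}, 55:343--357. arXiv:1005.5409.

\bibitem[Knese, 2011b]{gK11b}
Knese, G. (2011b).
\newblock {S}chur-{A}gler class rational inner functions on the tridisk.
\newblock {\em Proc. Amer. Math. Soc.}, 139:4063--4072.

\bibitem[Kumar and Sampat, 2026]{KS26}
Kumar, P. and Sampat, J. (2026).
\newblock Jordan jet theory: a spectral language for analytic zero-sets
and factorization.
\newblock arXiv:2612.07345.

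\bibitem[Kummert, 1989]{aK89}
Kummert, A. (1989).
\newblock Synthesis of two-dimensional lossless {$m$}-ports with
prescribed scattering matrix.
\newblock {\em Circuits Systems Signal Process.}, 8:97--119.

\bibitem[Nielsen and Chuang, 1997]{NC97}
Nielsen, M.~A. and Chuang, I.~L. (1997).
\newblock Programmable quantum gate arrays.
\newblock {\em Phys. Rev. Lett.}, 79:321--324.

\bibitem[Pataki, 1998]{gP98}
Pataki, G. (1998).
\newblock On the rank of extreme matrices in semidefinite programs and
the multiplicity of optimal eigenvalues.
\newblock {\em Math. Oper. Res.}, 23:339--358.

\bibitem[Scheiderer, 2017]{cS17}
Scheiderer, C. (2017).
\newblock Sum of squares length of real forms.
\newblock {\em Math. Z.}, 286:559--570.

\end{thebibliography}

\end{document}
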